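# Atomic motion and the edge of the cold collision line in 1S–2S spectroscopy of condensed and non-condensed hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the three-dimensional Hartree–Fock equations for Doppler-free excitation of a trapped Bose gas, with exchange and atomic motion included, in the limit that the trap frequencies are small compared with the exchange frequency. The solution covers both non-condensed and partially condensed gases. The large-detuning edge of the line, which measures the peak density, is obtained in closed form: it is the static edge convolved with a universal symmetric distribution. Motion therefore rounds the edge and adds an exponential tail, but does not displace it. In a cigar-shaped trap the profile is a Fermi–Dirac integral. For a Boltzmann gas the tail depends on neither density nor temperature, and the factor of two is preserved. We also show that the splitting previously attributed to axial quasiparticles comes from linearizing the condensate phase.

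## 1. Introduction

The hydrogen condensate was detected through the cold collision shift of the 1S–2S line [1,2]. At a given density the shift should be twice as large in a thermal gas as in a pure condensate, but the measurements did not show this factor. Since peak densities are read from the large-detuning end of the spectrum, one needs to know where that end lies and what shape it has.

Gardiner and Bradley [3] proposed two corrections. For the thermal gas they included transport. They solved a one-dimensional version of their six-dimensional equation numerically and found an apparent factor of about 1.57, which they regarded as qualitative. For the condensate they predicted a second resonance from axial quasiparticles, producing a "foot" at large detuning.

Other work gives the following information.

- Killian [4] computed the line of a pure condensate, neglecting the thermal gas.
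- Oktel and Levitov [5] showed that exchange produces a collective optical mode in a uniform gas, and a doublet below the transition.
- Oktel, Killian, Kleppner and Levitov [6] derived a sum rule showing that trap motion does not move the centroid (see also [7]). A centroid does not determine the position or shape of an edge.
- Kinetic equations for trapped two-state gases have been developed further, and their low-lying spin waves treated by moment methods [8,9].

We know of no analytic line shape that includes trap motion when a thermal component is present. This paper derives one.

In Sect. 2 we write the excitation as a self-adjoint spectral problem. The result is stated in Sect. 3 and derived in Sect. 4. Sections 5 and 6 apply it to hydrogen. For slowly varying traps we conclude that:

i) The bulk of the line is the spatial average of the local Oktel–Levitov lines, however long the pulse.

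ii) The edge is governed by an inverted harmonic oscillator and has the explicit form (12).

iii) Transport does not remove the factor of two.

## 2. The cold collision frequency shift for a trapped system

### 2.1 Hamiltonian

With $\hbar=1$, and in a frame rotating at the free transition frequency, the Hamiltonian of [3] is

$$
\hat H=\int d^3x\Big\{\sum_{a=1,2}\psi_a^\dagger\Big(-\frac{\nabla^2}{2m}+V\Big)\psi_a+\frac u2\psi_1^\dagger\psi_1^\dagger\psi_1\psi_1+v\,\psi_1^\dagger\psi_2^\dagger\psi_2\psi_1+gb\,\big(\psi_2^\dagger\psi_1e^{i\Omega t}+{\rm h.c.}\big)\Big\}. \tag{1}
$$

i) The indices 1 and 2 denote 1S and 2S, and $\Omega$ is the *red* detuning of the two-photon frequency.

ii) The couplings are $u=4\pi a_{\rm 1S-1S}/m$ and $v=4\pi a_{\rm 1S-2S}/m$. The calculated scattering lengths are $0.0648$ nm and $-2.3$ nm [10]. We assume $v<0\le u$.

iii) The real function $b(\mathbf x)$ is the Doppler-free beam profile, with $b(0)=1$. The excitation is weak.

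### 2.2 Equations of motion

The equilibrium consists of a real condensate amplitude $\xi$, which may vanish, and real thermal modes $\phi_j$ with occupations $N_j$. We collect the modes in a vector $\Phi(\mathbf x)=(\sqrt{N_j}\,\phi_j(\mathbf x))_j$. The densities are $n_c=\xi^2$, $n_T=\Phi\cdot\Phi$ and $n=n_c+n_T$. The Hartree–Fock conditions are

$$
h_1\phi_j=E_j\phi_j,\qquad (h_1-un_c)\xi=\mu\xi,\qquad h_1=-\frac{\nabla^2}{2m}+U,\quad U=V+2un. \tag{2}
$$

Write $\psi_1=\xi e^{-i\mu t}+\sum_j a_j\phi_je^{-iE_jt}$ and $\psi_2=se^{-i\mu t}+\sum_j a_jp_je^{-iE_jt}$, and put $q_j=\sqrt{N_j}\,p_j$. In the Heisenberg equation for $\psi_2$ we factorize

$$\psi_1^\dagger\psi_1\psi_2\to n\psi_2+\langle\psi_1^\dagger\psi_2\rangle\psi_1,$$

omitting exchange of the condensate with itself. With $\Psi=(\xi,\Phi)$ this gives

$$
i\partial_t(s,q)=-\mathcal A(s,q)+ge^{i\Omega t}\,b\Psi , \tag{3}
$$

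$$
\mathcal A(s,q)=\Big((\mu-h_1+\Omega_s)s,\ (E-h_1+\Omega_s)q\Big)+|v|\Big((\Phi\cdot q)\,\xi,\ (\xi s+\Phi\cdot q)\,\Phi\Big). \tag{4}
$$

Here $E={\rm diag}(E_j)$, and $\Omega_s=(|v|+2u)n$ is the detuning of a single thermal atom without exchange.

For $\xi=0$ these are the transport equations of [3] before any gradient expansion. For $\xi\ne0$ they are the quasiparticle equations of [3] with particle-like modes and without the terms describing quasiparticle emission. Collisional damping is not included. All results below concern this model.

#### 2.2.1 The measured signal

The number of 2S atoms is $\int(|s|^2+|q|^2)\,d^3x$. In this norm $\mathcal A$ is self-adjoint, because its first part is a direct sum of Schrödinger operators and its second part is bounded and symmetric. A pulse of length $t$ therefore excites

$$
N_2=g^2\int S(d\Omega')\,\frac{\sin^2[(\Omega-\Omega')t/2]}{[(\Omega-\Omega')/2]^2} \tag{5}
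$$

atoms, where the *line shape* $S$ is the spectral measure of $\mathcal A$ in the vector $b\Psi$.

### 2.3 The homogeneous case

For a pair of functions $G=(G_1,G_2)$ we write $G\Psi=(G_1\xi,G_2\Phi)$, and we put $\mathbf 1=(1,1)$. Define $W_i=m^{-1}\partial_i$ and

$$\mathcal Kf=[f,h_1]=\nabla f\cdot\mathbf W+\frac{\nabla^2f}{2m}.$$

Equations (2) and (4) give the exact identity

$$
\mathcal A(G\Psi)=(MG)\Psi+(\mathcal KG)\Psi,\qquad 
M=\Omega_s+\begin{pmatrix}-un_c&|v|n_T\\ |v|n_c&|v|n_T\end{pmatrix}. \tag{6}
$$

In a uniform system only $M$ remains. It is symmetric for the weighted norm $n_c|G_1|^2+n_T|G_2|^2$, and its eigenvalues are the doublet of [5]:

$$
\Omega_\pm=\Omega_s+\Delta_\pm,\qquad 
\Delta_\pm=\tfrac12(|v|n_T-un_c)\pm\tfrac12\sqrt{(|v|n_T+un_c)^2+4v^2n_cn_T}. \tag{7}
$$

Note that $\Delta_+\ge|v|n_T$ and $\Delta_-\le0$. Let $e\propto(|v|n_T,\ \Delta_++un_c)$ be the upper eigenvector, with unit weighted norm. Its thermal fraction $Z$ and the two line strengths are

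$$
Z=n_Te_2^2=\frac{\Delta_++un_c}{\Delta_+-\Delta_-},\qquad F_+=(n_ce_1+n_Te_2)^2,\qquad F_-=n-F_+ . \tag{8}
$$

For $n_c=0$ we have $F_+=n$ and $\Omega_+=2(|v|+u)n$, which is the factor of two.

Neglecting motion in a trap would give the *static* line

$$
S_{\rm st}(\Omega)=\int d^3x\,b^2\sum_\pm F_\pm\,\delta(\Omega-\Omega_\pm(\mathbf x)). \tag{9}
$$

## 3. Line shape for a slowly varying trap

### 3.1 Assumptions on the equilibrium

Let the largest local detuning occur at the origin, with

$$\Omega_+(\mathbf x)\approx\Omega_0-\tfrac12\sum_iK_ix_i^2 .$$

From now on $\Delta$ and $F$ denote $\Delta_+(0)$ and $F_+(0)$. Let $c^2=|\mathbf W\Phi|^2/3n_T$ at the origin, which is the mean square thermal velocity along one axis. We define

$$
D=\frac{Z(0)\,c^2}{\Delta}-\frac1{2m},\qquad \lambda_i=\sqrt{2DK_i}. \tag{10}
$$

In the rest of this section and in Sect. 4, frequencies are measured in units of $\Delta$, lengths in units of $c/\Delta$, and densities in units of $\Delta/|v|$. Then $\Delta=c=|v|=1$.

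We consider a family of equilibria varying on the scale $1/\varepsilon$, with $\varepsilon\to0$, and put $\mathbf X=\varepsilon\mathbf x$. For a Boltzmann gas, $\varepsilon$ is the trap frequency divided by $\Delta$. The dimensionless parameters $u$ and $1/m$ are to have finite limits, and $D$ a positive limit. The case $1/m\to0$, which describes classical transport, is allowed. Below, $C$ denotes constants independent of $\varepsilon$.

i) The densities are uniformly bounded. In a fixed ball $|\mathbf X|\le X_0\le1$ they converge, with their $\mathbf X$-derivatives, to smooth limits, and the limit of $n_T$ is positive.

ii) Everywhere $\Omega_0-\Omega_+\ge C^{-1}\min(X^2,1)$, and $K_i/\varepsilon^2\to\kappa_i>0$.

iii) In the ball, $|W^\alpha\Phi|\le C$ for $|\alpha|\le3$, and $\mathbf W\xi$, $\nabla U/m$ and $\nabla\nabla U/m$ are $O(\varepsilon)$. The central velocity distribution is isotropic: $W_i\Phi\cdot W_k\Phi-n_T\delta_{ik}\to0$ as $\varepsilon,X\to0$.

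iv) The profile $b$ is a fixed smooth function of $\mathbf X$, bounded together with its derivatives. Over its support, $\int n\,d^3x=O(\varepsilon^{-3})$ and

$$
\int\Theta^2\,(n+|\mathbf W\Psi|^2)\,d^3x=o(\varepsilon^{-3/2}),\qquad 
\Theta=\varepsilon+\sum_{a=c,T}\big(|\nabla n_a|+|\nabla n_a|^2+|\nabla^2n_a|\big). \tag{11}
$$

These conditions express the usual local density description of the *equilibrium*. They assume nothing about the response. For smooth profiles the integral (11) is $O(\varepsilon^{-1})$, which leaves room for a surface layer.

For a harmonically trapped Boltzmann gas with $u=0$, the conditions follow by differentiating the exact density matrix

$$
\Phi(\mathbf x)\cdot\Phi(\mathbf x')=n(0)\exp\Big\{-\sum_i\Big[\frac{(x_i+x_i')^2}{8\sigma_i^2}+\frac{m^2\omega_i^2\sigma_i^2(x_i-x_i')^2}{2}\Big]\Big\},
$$

where $\sigma_i^2=\coth(\omega_i/2k_BT)/2m\omega_i$. For interacting or condensed equilibria we take them as assumptions.

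### 3.2 The result

**Theorem.** *Under assumptions i)–iv), as $\varepsilon\to0$:*

*(a) For every continuous $\varphi$ vanishing at infinity, $\varepsilon^3\int\varphi\,d(S-S_{\rm st})\to0$.*

*(b) At detunings within a distance of order $\lambda_i$ from $\Omega_0$,*

$$
\boxed{\;S(\Omega)\simeq\frac F{2\pi}\int dt\;e^{i(\Omega-\Omega_0)t}\prod_{i=1}^3\left[\frac{2\pi i\,\lambda_i}{K_i\sinh\lambda_it}\right]^{1/2}\;} \tag{12}
$$

*with the contour just above the real axis. Equivalently, the static edge is convolved with the symmetric probability distribution whose Fourier transform is*

$$
\hat p(t)=\prod_{i=1}^3\left(\frac{\lambda_it}{\sinh\lambda_it}\right)^{1/2}. \tag{13}
$$

The precise meaning of (12) is as follows. Put $\ell_i=\lim\lambda_i/\varepsilon$ and

$$
\mathcal C(t)=\prod_i\left[\frac{2\pi i\,\ell_i}{\kappa_i\sinh\ell_it}\right]^{1/2},\qquad 
\mathsf s(\nu)=\frac1{2\pi}\int_{{\rm Im}\,t=\tau}e^{i\nu t}\,\mathcal C(t)\,dt, \tag{14}
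$$

for any $0<\tau<\pi/\max\ell_i$. Then, for every continuous $\varphi$ with $(1+\nu^2)\varphi(\nu)$ bounded,

$$
\varepsilon^{3/2}\int\varphi\Big(\frac{\Omega-\Omega_0}\varepsilon\Big)S(d\Omega)\ \longrightarrow\ F\int\varphi(\nu)\,\mathsf s(\nu)\,d\nu . \tag{15}
$$

This class of functions includes the kernel in (5), so (15) applies directly to a pulse lasting any fixed number of trap periods. Formula (12) itself holds in any units.

## 4. Derivation

We construct approximate solutions of the resolvent equation and bound their errors using self-adjointness. The correction terms follow the perturbed test function method [11]. The main difficulty is that the rescaled source has a divergent norm, so the distant parts of the cloud have to be controlled separately.

### 4.1 The bulk of the line

Fix a non-real $\zeta$ and take $G=b\,(M-\zeta)^{-1}\mathbf 1$. By (6),

$$(\mathcal A-\zeta)G\Psi=b\Psi+(\mathcal KG)\Psi .$$

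The function $G$ depends smoothly on $n_c$, $n_T$ and $\mathbf X$, so $|\nabla G|+|\nabla^2G|\le C\Theta$. By (11) the last term has norm $o(\varepsilon^{-3/4})$. Since $\|b\Psi\|=O(\varepsilon^{-3/2})$,

$$
\langle b\Psi,(\mathcal A-\zeta)^{-1}b\Psi\rangle=\int d^3x\,b^2\sum_\pm\frac{F_\pm}{\Omega_\pm-\zeta}+o(\varepsilon^{-9/4}).
$$

Linear combinations of the functions $(\Omega-\zeta)^{-1}$ are dense among continuous functions vanishing at infinity. This proves (a).

### 4.2 Equations near the edge

Introduce

$$
\mathbf y=\sqrt\varepsilon\,\mathbf x,\qquad \|\cdot\|_\varepsilon=\varepsilon^{3/4}\|\cdot\|,\qquad \mathcal H=\frac{\mathcal A-\Omega_0}{\varepsilon},\qquad R=(\mathcal H-z)^{-1},
$$

with ${\rm Im}\,z>0$ fixed. Thus $\|\cdot\|_\varepsilon$ is the $L^2$ norm in $\mathbf y$, and $\|R\|\le1/{\rm Im}\,z$. Our aim is to find the limit of $\|R\,b\Psi\|_\varepsilon$.

For a differential operator $B$, equation (4) gives a second exact identity:

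$$
\mathcal A(0,B\Phi)=\big(0,([B,h_1]+\Omega_sB)\Phi\big)+(\Phi\cdot B\Phi)\,\Psi . \tag{16}
$$

The streaming term $\nabla G_2\cdot\mathbf W\Phi$ in (6) is too large to neglect. We cancel it by adding a current. For smooth $G$ supported in the ball, set

$$
\hat G=G\Psi+(0,\boldsymbol\gamma\cdot\mathbf W\Phi),\qquad \boldsymbol\gamma=\frac{\nabla G_2}{\Omega_0-\Omega_s}.
$$

The denominator is at least $\Delta_+\ge n_T$, so it is bounded away from zero. We use $[W_i,h_1]=\partial_iU/m$ and $\Phi\cdot W_i\Phi=\partial_in_T/2m$, and sum over repeated indices. Then (6) and (16) give

$$
\begin{aligned}
(\mathcal A-\Omega_0)\hat G={}&\Big[(M-\Omega_0)G+\frac{\nabla^2G}{2m}\Big]\Psi+\big(0,\ \partial_k\gamma_i\,W_kW_i\Phi\big)\\
&+\Big(\nabla G_1\cdot\mathbf W\xi,\ \frac{\nabla^2\gamma_i}{2m}W_i\Phi+\frac{\boldsymbol\gamma\cdot\nabla U}{m}\Phi\Big)+\frac{\boldsymbol\gamma\cdot\nabla n_T}{2m}\Psi .
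\end{aligned}
$$

From here on derivatives of test functions are taken with respect to $\mathbf y$. Each $\mathbf y$-derivative of a smooth function of $\mathbf X$ gives a factor $\sqrt\varepsilon$. By i) and iii), the second line above is $O(\varepsilon^{3/2})$ times the derivatives of $G$. Hence, pointwise,

$$
(\mathcal H-z)\hat G=\Big[\frac{M-\Omega_0}\varepsilon-z+\frac{\nabla^2}{2m}\Big]G\,\Psi+\Big(0,\ \frac{\partial_i\partial_kG_2}{\Omega_0-\Omega_s}W_iW_k\Phi\Big)+O\Big(\sqrt\varepsilon\sum_{k=1}^3|\nabla^kG|\Big). \tag{17}
$$

We also need to know that non-resonant vectors do not contribute.

**Lemma.** *Suppose that $\|Y\|_\varepsilon$ is bounded and $(\mathcal A-\Omega_0)Y=-aY+o(1)$ in this norm, where $a$ is a number bounded away from zero. Then $\|RY\|_\varepsilon\to0$.*

*Proof.* We have $(\mathcal H-z)\,\varepsilon Y=-aY+o(1)$. Applying $R$ gives $aRY=-\varepsilon Y+o(1)$. ∎

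### 4.3 Contribution of the centre

Choose a smooth cutoff $0\le\chi(\mathbf X)\le1$, supported in the ball and equal to one near the origin. Define

$$
Jf=\chi f\,e\Psi,\qquad h=-D\nabla^2-Q,\qquad Q=\tfrac12\sum_i\kappa_iy_i^2,
$$

where $D$ takes its limiting value. The normalization of $e$ gives $\|Jf\|_\varepsilon=\|\chi f\|_2$.

Take $f\in C_c^\infty$ and put $G=fe$ in (17). On the support of $f$, uniformly, $(\Omega_+-\Omega_0)/\varepsilon\to-Q$ and $\Omega_0-\Omega_s\to1$. Decompose $(0,e_2)=Ze+e'$, where $e'$ belongs to the eigenvalue $\Omega_-$. Then

$$
(\mathcal H-z)\hat G=J(h-z)f+Y_1+Y_2+o(1), \tag{18}
$$

$$
Y_1=-(\nabla^2f)\,e'\Psi,\qquad Y_2=\big(0,\ e_2\,\partial_i\partial_kf\,(W_iW_k+\delta_{ik})\Phi\big).
$$

The terms $\nabla^2f/2m$ and $-Z\nabla^2f$ have combined to give $-D\nabla^2f$.

By (6), the lemma applies to $Y_1$ with $a=(\Delta_+-\Delta_-)(0)\ge1$.

For $Y_2$ we use (16) with $B=e_2\,\partial_i\partial_kf\,(W_iW_k+\delta_{ik})$. The commutator $[B,h_1]$ has two parts. The operator $\mathcal K$ acting on the coefficient contributes $O(\sqrt\varepsilon)$, and $[W_iW_k,U]$ contributes $O(\varepsilon)$, both by iii). The exchange term also tends to zero, because

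$$
\Phi\cdot(W_iW_k+\delta_{ik})\Phi=n_T\delta_{ik}-W_i\Phi\cdot W_k\Phi+\frac1{2m^2}\frac{\partial^2n_T}{\partial x_i\partial x_k}\ \to\ 0 .
$$

So the lemma applies to $Y_2$ with $a=1$.

Since $\hat G=Jf+o(1)$, applying $R$ to (18) gives $RJ(h-z)f-Jf\to0$. A Schrödinger operator with a smooth potential bounded below by $-C(1+y^2)$ is essentially self-adjoint on $C_c^\infty$ (the Faris–Lavine theorem [12]). The functions $(h-z)f$ are therefore dense in $L^2$. As $R$ and $J$ are uniformly bounded,

$$
\|RJf-J(h-z)^{-1}f\|_\varepsilon\to0\qquad\text{for all }f\in L^2. \tag{19}
$$

We now divide the source into three parts:

$$
b\Psi=\chi bg_\tau\Psi+\chi b(1-g_\tau)\Psi+(1-\chi)b\Psi, \tag{20}
$$

$$
g_\tau=\exp\Big(-\sum_i\delta_iy_i^2\Big),\qquad \delta_i=\frac{\ell_i}{4D}\tan\frac{\ell_i\tau}2 ,
$$

where $\tau>0$ is small.

In the first part write $\mathbf 1=\sqrt{F_+}\,e+e''$, with $e''$ in the lower branch. The $e''$ term is removed by the lemma, just as $Y_1$ was. The other term is $\sqrt F\,Jg_\tau+o(1)$. By (19),

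$$
\|R\,\chi bg_\tau\Psi\|_\varepsilon\to\sqrt F\,\|(h-z)^{-1}g_\tau\|_2 . \tag{21}
$$

### 4.4 Contribution of the rest of the cloud

Put $\mathcal G=\varepsilon(M-\Omega_0-\varepsilon z)^{-1}\mathbf 1$.

*The second part of (20).* In the ball, $\sqrt\varepsilon\le C/(1+|y|)$. The function $Q_\varepsilon=(\Omega_0-\Omega_+)/\varepsilon$ satisfies

$$|Q_\varepsilon+z|\ge C^{-1}(1+y^2),\qquad |\nabla^kQ_\varepsilon|\le C(1+|y|)^{2-k}.$$

The upper-branch component of $\mathcal G$ is a smooth function of $\mathbf X$ divided by $Q_\varepsilon+z$. The lower-branch component is $\varepsilon$ times a smooth function of $\mathbf X$. Thus, for $k\le3$,

$$
|\nabla^k\mathcal G|\le C(1+|y|)^{-2-k},\qquad |\nabla^k(1-g_\tau)|\le\frac{C\tau\,(1+|y|)^{2-k}}{1+\tau y^2},
$$

where the second bound follows by differentiating the Gaussian.

For $G=\chi b(1-g_\tau)\mathcal G$ we obtain $|\nabla^kG|\le C\tau/(1+\tau y^2)$ for $k\le3$. The $L^2$ norm of this bound is $C\tau^{1/4}$. By (17), $(\mathcal H-z)\hat G$ equals $\chi b(1-g_\tau)\Psi$ up to terms bounded by these derivatives. Hence, uniformly in $\varepsilon$,

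$$
\|R\,\chi b(1-g_\tau)\Psi\|_\varepsilon\le C\tau^{1/4}. \tag{22}
$$

*The third part of (20).* On the support of $1-\chi$, assumption ii) keeps both eigenvalues of $M$ a fixed distance below $\Omega_0$. For $G=(1-\chi)b\,\mathcal G$ we therefore have $|G|\le C\varepsilon$, and the first and second $\mathbf x$-derivatives of $G$ are bounded by $C\varepsilon\Theta$. Equation (6) gives

$$(\mathcal H-z)G\Psi=(1-\chi)b\Psi+\varepsilon^{-1}(\mathcal KG)\Psi .$$

By iv), both $G\Psi$ and the last term tend to zero in $\|\cdot\|_\varepsilon$. Thus $\|R(1-\chi)b\Psi\|_\varepsilon\to0$.

Combining this with (21) and (22), and letting $\tau\to0$ after $\varepsilon\to0$, we find

$$
\lim_{\varepsilon\to0}\|R\,b\Psi\|_\varepsilon^2=F\lim_{\tau\to0}\|(h-z)^{-1}g_\tau\|_2^2 . \tag{23}
$$

### 4.5 Solution of the inverted oscillator

The oscillator separates, and $\ell^2=2D\kappa$ along each axis. Substitution in the Schrödinger equation verifies that

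$$
e^{-iht}e^{-\delta y^2}=w^{-1/2}\exp\Big(-\frac{\dot w\,y^2}{4iDw}\Big),\qquad w=\cosh\ell t+\frac{4iD\delta}{\ell}\sinh\ell t .
$$

The overlap with $e^{-\delta y^2}$ is $[\pi/(\delta w+\dot w/4iD)]^{1/2}$. Our choice of $\delta$ makes

$$
\delta w+\frac{\dot w}{4iD}=\frac{\kappa}{2i\ell}\,\frac{\sinh\ell(t+i\tau)}{\cos^2(\ell\tau/2)} .
$$

Therefore

$$
\langle g_\tau,e^{-iht}g_\tau\rangle=\mathcal C(t+i\tau)\prod_i\cos(\ell_i\tau/2).
$$

The function $\mathcal C$ is analytic in the strip $0<{\rm Im}\,t<\pi/\max\ell_i$ and decays exponentially along it. So $\mathsf s$ in (14) is independent of $\tau$, and the spectral density of $g_\tau$ is

$$e^{\tau\nu}\,\mathsf s(\nu)\prod_i\cos(\ell_i\tau/2).$$

In particular $\mathsf s\ge0$. Using monotone convergence for $\nu<0$ and dominated convergence for $\nu>0$, equation (23) becomes

$$
\int\frac{S_\varepsilon(d\nu)}{|\nu-z|^2}\ \to\ F\int\frac{\mathsf s(\nu)\,d\nu}{|\nu-z|^2}<\infty \tag{24}
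$$

for all ${\rm Im}\,z>0$. Here $S_\varepsilon$ is the rescaled measure on the left of (15).

The measures $S_\varepsilon/(1+\nu^2)$ have bounded mass, so they have limit points on $\mathbb R\cup\{\infty\}$. Any mass at infinity would add a constant to the limit in (24). That constant is zero, since the right side vanishes as $z\to i\infty$. A measure is determined by its Poisson integral, so every limit point equals $F\mathsf s/(1+\nu^2)$. This proves (15).

Finally,

$$\mathcal C(t)=\int d^3y\,e^{iQt}\ \prod_i\Big(\frac{\ell_it}{\sinh\ell_it}\Big)^{1/2},$$

and the integral is the Fourier transform of the static edge. Euler's product for $\sinh$ gives

$$\hat p(t)=\prod_i\prod_{k\ge1}\Big(1+\frac{\lambda_i^2t^2}{\pi^2k^2}\Big)^{-1/2}.$$

This is the characteristic function of $\sum_{i,k}(\lambda_i/\pi k)\,\alpha_{ik}\beta_{ik}$, where the $\alpha_{ik}$ and $\beta_{ik}$ are independent standard normal variables. The distribution is symmetric and has variance $\sum_i\lambda_i^2/6$. It has exponential moments throughout the strip, so the convolution theorem applies on the contour of (14). This completes the proof of (b). ∎

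The same product occurs in Lévy's stochastic area formula [13], and Fermi-function factors are familiar from tunnelling through a parabolic barrier [14].

## 5. Explicit solutions

We now return to ordinary units, with $\hbar=1$.

### 5.1 A cigar-shaped trap

The hydrogen trap has radial and axial frequencies of 3.9 kHz and 10.2 Hz, so $\lambda_z\ll\lambda_r$. Letting $\lambda_z/\lambda_r\to0$ in (13) gives $\hat p=\lambda_rt/\sinh\lambda_rt$, that is,

$$p(\Omega)=\frac{\pi}{4\lambda_r}\,{\rm sech}^2\frac{\pi\Omega}{2\lambda_r}.$$

The static edge of each radial slice is a step of height $2\pi F/K_r$. Convolution turns it into a Fermi function whose midpoint is at the original step. Integrating along the axis,

$$
\begin{aligned}
S(\Omega)&\simeq\frac{2\pi F}{K_r}\int\frac{dx_3}{1+\exp[\pi(\Omega-\Omega_0+K_zx_3^2/2)/\lambda_r]}\\
&=-\frac{2\pi F}{K_r}\sqrt{\frac{2\lambda_r}{K_z}}\ {\rm Li}_{1/2}\big(-e^{-\pi(\Omega-\Omega_0)/\lambda_r}\big).
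\end{aligned} \tag{25}
$$

Inside the line this approaches the static law $\sqrt{\Omega_0-\Omega}$. Outside it falls as $e^{-\pi(\Omega-\Omega_0)/\lambda_r}$.

### 5.2 The non-condensed system

Here $Z=1$, $F=n(0)$, $\Delta=|v|n(0)$ and $\Omega_0=2(|v|+u)n(0)$. For a Boltzmann gas with $un\ll k_BT$ we have $c^2=k_BT/m$ and $K_i=\Omega_0m\omega_i^2/k_BT$. Equation (10) then gives

$$
\lambda_i=2\omega_i\sqrt{\Big(1+\frac u{|v|}\Big)\Big(1-\frac{|v|n(0)}{2k_BT}\Big)}\ \approx\ 2\omega_i . \tag{26}
$$

The tail is therefore approximately $\exp[-\pi(\Omega-\Omega_0)/2\omega_r]$, independent of density and temperature, provided $\omega_r\ll|v|n\ll k_BT$. For a weakly interacting Bose gas above the transition, $\lambda_i$ is multiplied by $\sqrt{g_{5/2}\,g_{1/2}}/g_{3/2}$, with the Bose functions evaluated at the central fugacity.

The static description is thus accurate when $\omega_r\ll|v|n$. The stronger condition proposed in [3], that the pulse be shorter than a trap period, is not needed. Exchange keeps atoms of different velocities in phase with the local coherence as they move.

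The result also shows why a one-dimensional model gives a shifted peak. Its static edge is a one-sided inverse square root, whose maximum moves inward even under a symmetric convolution. Keeping one factor in (12) gives

$$S\propto e^{-\pi\nu/2\lambda}\,\big|\Gamma(\tfrac14+i\nu/2\lambda)\big|^2,\qquad \nu=\Omega-\Omega_0,$$

with its maximum at $\nu\approx-0.21\lambda$. The three-dimensional edge (25) is monotonic and has no such peak.

### 5.3 The partially condensed system

Equation (25) holds unchanged, with its parameters given by (7), (8) and (10). The edge belongs to the upper branch and lies beyond the pure-condensate value $(|v|+u)n_c$. When $u/|v|\ll\sqrt{n_T/n_c}\ll1$, the relative excess is about $\sqrt{n_T/n_c}$.

Thermal motion also changes the nature of the edge. For a pure condensate the effective oscillator is upright and gives discrete levels [4]. When $2Zmc^2>\Delta$, the thermal term in (10) reverses the sign of the effective mass, and the edge is a smooth continuum.

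#### 5.3.1 Axial quasiparticles

The foot predicted in [3] has a different origin. It comes from highly occupied real modes with $v_n\approx-u_n$ and total density $\bar n$. These are the phase fluctuations of an elongated condensate [15], and we have not counted them in $n_T$.

To see their effect, treat them as a classical field $\psi_1=\sqrt n\,e^{i\theta}$ obeying the Gross–Pitaevskii equation, and write $\psi_2=r\psi_1$. The equation for $\psi_2$ becomes, exactly,

$$
i\Big(\partial_t+\frac{\nabla\theta}m\cdot\nabla\Big)r=-\frac{\nabla\cdot(n\nabla r)}{2mn}+(v-u)nr+gbe^{i\Omega t}. \tag{27}
$$

The signal is $\int n|r|^2\,d^3x$. The phase enters only through the flow velocity, so its variance cannot by itself shift or split the line.

The linear expansion replaces $\xi e^{i\theta}$ by $\xi(1+i\theta)$, with $\xi^2\langle\theta^2\rangle=\bar n$. This creates a spurious density $\xi^2\theta^2$. For Gaussian $\theta$ its mean is $\bar n$, and its mean weighted by $\theta^2$ is $3\bar n$. These are exactly the terms $v\bar n$ and $3v\bar n$ in the two resonance conditions of [3].

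A spatially uniform random phase is a direct test. It meets the simplifying assumptions of [3] and would be assigned a splitting $2v\bar n$, although by (27) it has no effect at all.

## 6. Application to the experiments

The following estimates use the calculated scattering lengths, for which $|v|/2\pi=2.9\times10^{-10}\ {\rm Hz\,cm^3}$ and $u/|v|=0.028$. Frequencies refer to the two-photon transition, so laser detunings are half as large.

i) *Thermal gas.* Take $n(0)=10^{14}\,{\rm cm^{-3}}$ and $T=100\,\mu$K, and use (26). The edge is at 60 kHz, $\Delta/2\pi=29$ kHz and $\lambda_r/2\pi=7.9$ kHz. The tail falls by a factor $e$ every 2.5 kHz. The neglected elastic collision rate is about $1.4\times10^4\,{\rm s^{-1}}$, compared with $\lambda_r=5\times10^4\,{\rm s^{-1}}$ and $\Delta=1.8\times10^5\,{\rm s^{-1}}$. The required ordering of scales holds, by a factor of about four at each step.

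ii) *Condensate.* Take $n_c=4.8\times10^{15}\,{\rm cm^{-3}}$ [1] and $T=50\,\mu$K. The Hartree–Fock equilibrium has $n_T/n_c\approx0.028$ at the centre. The two branches lie at 1.22 and 0.89 times the pure-condensate shift, and the upper one carries 58% of the local strength. We find $\Delta/2\pi\approx0.23$ MHz and $\lambda_r\approx10\,\omega_r$.

The condensate figures are only indicative. The ratio $\Delta/k_BT\approx0.2$ is not very small, so corrections to (4) may be appreciable. The collision rate is also comparable with $\lambda_r$, so collisions will broaden this edge further.

With these figures, the thermal edge shift per unit density exceeds that of the condensate by about $2/1.22\approx1.6$. This reduces the anomaly reported in [1] but does not remove it.

## 7. Conclusion

We have obtained the Doppler-free line of a trapped Bose gas in three dimensions, above and below the transition, in the limit of a slowly varying trap. There are two main consequences.

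i) Atomic motion acts on the edge through the symmetric distribution (13). It fixes the width and the exponential tail, and leaves the edge centred on the local exchange frequency. In a thermal gas that frequency contains the full factor of two.

ii) In a partially condensed gas, the line extends beyond the pure-condensate edge because of exchange with the thermal cloud, and it ends in the profile (25). The splitting attributed in [3] to axial phase modes does not occur.

The result is asymptotic and holds within collisionless Hartree–Fock theory. It does not cover dilute clouds with $|v|n\lesssim\omega_r$, Doppler-sensitive excitation or collisional damping. Its most direct test is the thermal tail (26), whose scale is set by the trap frequency alone.

## References

[1] D. G. Fried et al., Phys. Rev. Lett. **81**, 3811 (1998).

[2] T. C. Killian et al., Phys. Rev. Lett. **81**, 3807 (1998).

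[3] C. W. Gardiner and A. S. Bradley, arXiv:cond-mat/0108451 (2001).

[4] T. C. Killian, Phys. Rev. A **61**, 033611 (2000).

[5] M. Ö. Oktel and L. S. Levitov, Phys. Rev. Lett. **83**, 6 (1999).

[6] M. Ö. Oktel, T. C. Killian, D. Kleppner and L. S. Levitov, arXiv:physics/9911020.

[7] C. J. Pethick and H. T. C. Stoof, arXiv:cond-mat/0102105.

[8] T. Nikuni, J. E. Williams and C. W. Clark, arXiv:cond-mat/0205450.

[9] T. Nikuni and J. E. Williams, arXiv:cond-mat/0304095.

[10] M. J. Jamieson, A. Dalgarno and M. Kimura, Phys. Rev. A **51**, 2626 (1995); M. J. Jamieson, A. Dalgarno and J. M. Doyle, Mol. Phys. **87**, 817 (1996).

[11] T. G. Kurtz, J. Funct. Anal. **12**, 55 (1973).

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Sect. X.5.

[13] P. Lévy, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (1951), p. 171.

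[14] E. C. Kemble, Phys. Rev. **48**, 549 (1935); G. Barton, Ann. Phys. (N.Y.) **166**, 322 (1986).

[15] D. S. Petrov, G. V. Shlyapnikov and J. T. M. Walraven, Phys. Rev. Lett. **87**, 050404 (2001).
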